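\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\bigO}{\mathcal O}

\title{A simpler algorithm for deciding whether a permutation class\\ has finitely many simple permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bassino, Bouvel, Pierrot and Rossin proved that one can decide in time $\bigO(n\log n+p^2)$, hence in time $\bigO(n\log n+s^{2k})$, whether a permutation class with a given finite basis has finitely many simple permutations. Here $n$ is the total size of the basis, and $k$, $s$ and $p$ are the number, the largest size and the product of the sizes of its pin-permutations. We give a short proof of this theorem. To every block of a permutation we attach a bounded number of words over a four-letter alphabet. We show that a class has infinitely many proper pin-permutations exactly when one block can be chosen in each basis element so that infinitely many alternating words avoid all the attached words as factors. The algorithm tries every choice. It uses neither decomposition trees nor the structure theory of pin-permutations.
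\end{abstract}

\noindent\textit{Keywords:} permutation class; simple permutation; pin-permutation; block; forbidden factor; algorithm.

\smallskip
\noindent\textit{Mathematics Subject Classification:} 05A05; 68R05; 68R15.

\section{Introduction}

A structural theorem on permutation classes is most useful when its hypothesis can be checked from the basis of a class. A central example is the theorem of Albert and Atkinson~\cite{AA}: a class with finitely many simple permutations has an algebraic generating function. Brignall, Ru\v{s}kuc and Vatter~\cite{BRV} proved that this hypothesis is decidable. Building on~\cite{BHV}, they reduced it to the finiteness of three families inside the class. Two of these, the parallel alternations and the wedge simple permutations, are handled by looking for a few small patterns. The difficulty lies in the third family, the \emph{proper pin-permutations}.

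Bassino, Bouvel, Pierrot and Rossin made this decision efficient, first for bases consisting of simple permutations~\cite{BBPR10} and then for all finite bases~\cite{BBPR15}. Their general proof starts from the recursive description of the decomposition trees of pin-permutations obtained in~\cite{BBR}. For each shape of tree it determines all the encodings of the permutation by pin words, and builds a deterministic automaton that detects the permutation as a pattern. This case analysis occupies three appendices.

The purpose of this article is to prove the main theorem of~\cite{BBPR15}, restated as Theorem~\ref{thm:main}, without that analysis. The saving comes from asking for less. To decide finiteness, we do not need to recognize every word whose permutation avoids the basis. We only need to know whether there are arbitrarily long ones, and such words always have long factors on which avoidance has a very simple cause. We attach to each block $S$ of a permutation a small set $F(S)$ of words, which record the ways of removing an outermost run of pins from $S$. It then suffices to forbid $F(S)$ for a single block $S$ of each basis element. Figure~\ref{fig:algo} shows the resulting algorithm; its terms are defined in Sections~\ref{sec:prelim} and~\ref{sec:criterion}.

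\begin{figure}[ht]
\begin{framed}
\begin{enumerate}
\item If $Av(B)$ has infinitely many parallel alternations or wedge simple permutations, answer ``infinite''.
\item Peel each $\pi\in B$ greedily. Let $B'$ be the set of those that are peeled completely.
\item Compute $F(S)$ for every block $S$ of every $\pi\in B'$.
\item For each choice of one block $S_\pi$ in every $\pi\in B'$, test whether infinitely many alternating words have no factor in $\bigcup_{\pi\in B'}F(S_\pi)$. Answer ``infinite'' if some test succeeds, and ``finite'' otherwise.
\end{enumerate}
\end{framed}
\caption{Deciding whether $Av(B)$ has finitely many simple permutations.}
\label{fig:algo}
\end{figure}

Several ingredients come from earlier work. Our words are the pin words of~\cite{BRV}, in the numeral-free form introduced in~\cite{BBPR10}. They are read from the last pin to the first and matched greedily, as in~\cite{BBPR15}. Lemmas~\ref{lem:pins} and~\ref{lem:containment} are versions of the encoding results of these three articles, and we prove them directly. Peeling undoes the box sum used by Jarvis~\cite{Jarvis} to study pin classes. Cutting a long word into pieces and applying the pigeonhole principle is an idea that Brignall, Choi, Jeong and Oum~\cite{BCJO} used for the analogous problem on graphs; they range over all encodings of the forbidden graphs, and their procedure is doubly exponential. The final test on forbidden factors is that of~\cite{BBPR10}. Our contribution is the reduction to one block per basis element (Theorem~\ref{thm:criterion}), together with the search and the counting argument of Section~\ref{sec:computing}.

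Section~\ref{sec:prelim} fixes the terminology and states the three published results on which we rely, all of which are also used in~\cite{BBPR15}. Section~\ref{sec:criterion} proves the criterion tested in Step~4, and Section~\ref{sec:computing} explains how to compute the sets $F(S)$. The main theorem is proved in Section~\ref{sec:algorithm}, and Section~\ref{sec:conclusion} records some consequences of the proof.

\section{Preliminaries on permutations and words}
\label{sec:prelim}

\subsection{Permutation classes, ranges and blocks}

Permutations are non-empty, and a permutation $\pi$ is identified with its set of points $(i,\pi_i)$. Consider a finite set $S$ of points, no two on a common horizontal or vertical line. It has a \emph{horizontal list}, in which the points are sorted from left to right, and a \emph{vertical list}, in which they are sorted from bottom to top. These two lists determine the permutation to which $S$ is isomorphic. We call the ends of the horizontal list $L$ and $R$, and those of the vertical list $D$ and $U$. Thus a letter of $A=\{L,R,D,U\}$ names both a list and one of its ends.

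We write $\pi\le\sigma$ when some set of points of $\sigma$ is isomorphic to $\pi$; otherwise $\sigma$ \emph{avoids} $\pi$. The class $Av(B)$ consists of the permutations avoiding all elements of $B$. A non-empty set of points of $\pi$ is a \emph{range} if it is consecutive in at least one list of $\pi$, and a \emph{block} if it is consecutive in both. A permutation of size at least $4$ is \emph{simple} if its only blocks are the single points and the whole set.

Let $\M$ be the set of \emph{alternating words}: the words of length at least $2$ over $A$ in which consecutive letters name different lists. A \emph{factor} of a word is a contiguous subword. Running times refer to the usual unit-cost RAM.

\subsection{Pin-permutations}

A \emph{pin representation} of a permutation is an ordering $x_1,\dots,x_N$ of its points such that each $x_i$ with $i\ge3$ lies outside the bounding box of $\{x_1,\dots,x_{i-1}\}$ and is of one of two kinds:
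\begin{itemize}
\item \emph{separating}: the horizontal or the vertical line through $x_i$ has $x_{i-1}$ on one side and all of $x_1,\dots,x_{i-2}$ on the other;
\item \emph{independent}: neither of these two lines splits $\{x_1,\dots,x_{i-1}\}$.
\end{itemize}
The representation is \emph{proper} if all $x_i$ with $i\ge3$ are separating. A \emph{(proper) pin-permutation} is a permutation that has a (proper) pin representation.

\subsection{Known results}

The \emph{symmetries} of a class are its images under the eight symmetries of the square. Set
\begin{align*}
\mathcal D_1&=Av(123,2413,3412),\\
\mathcal D_2&=Av(1243,1324,1423,1432,2431,3124,4123,4132,4231,4312),\\
\mathcal D_3&=Av(2134,2143,3124,3142,3241,3412,4123,4132,4231,4312).
\end{align*}

\begin{theo}[{\cite{BHV}, \cite[Sections 1 and 2]{BRV}}]\label{thm:BRV}
The class $Av(B)$ has finitely many simple permutations if and only if
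\begin{enumerate}
\item[(i)] $B$ meets every symmetry of each of $\mathcal D_1$, $\mathcal D_2$ and $\mathcal D_3$, and
\item[(ii)] $Av(B)$ has finitely many proper pin-permutations.
\end{enumerate}
\end{theo}

Condition (i) expresses that the class has finitely many parallel alternations and wedge simple permutations. We shall not need their definitions.

\begin{theo}[\cite{AAAH}]\label{thm:AAAH}
Whether a permutation of size $N$ contains a given pattern of size at most $4$ can be decided in time $\bigO(N\log N)$.
\end{theo}

\begin{theo}[\cite{AC}]\label{thm:AC}
Given a list $X$ of non-empty words over $A$, of total length $\|X\|$, a complete deterministic automaton recognizing $A^\star X$ can be built in time and space $\bigO(1+\|X\|)$.
\end{theo}

We use the last result in the following standard way.

\begin{lem}\label{lem:test}
One can decide in time $\bigO(1+\|X\|)$ whether infinitely many words of $\M$ have no factor in $X$.
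\end{lem}

\begin{proof}
Add to $X$ the eight words of length $2$ that are not alternating. Build the automaton of Theorem~\ref{thm:AC} and delete its final states. The paths from the initial state now spell exactly the words with no factor in the enlarged list. There are infinitely many of them if and only if a cycle is reachable, which a depth-first search detects in linear time.
\end{proof}

\section{A criterion for classes with infinitely many proper pin-permutations}
\label{sec:criterion}

We first describe pins by deletions at the ends of the two lists. In this description, pattern containment becomes a statement about factors, from which the criterion follows.

\subsection{Peeling words}

\begin{defi}\label{def:peel}
A word $f=f_0f_1\cdots f_m$ of $\M$ \emph{peels} the distinct points $q_1,\dots,q_m$ from $S$ if the following deletions can be performed in order, each point being at the end named by the letter when it is deleted from the corresponding list:
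\[
f_0\text{ deletes }q_1;\qquad
f_i\text{ deletes }q_{i+1}\text{ and then }q_i\quad(1\le i<m);\qquad
f_m\text{ deletes }q_m.
\]
We then write $S/f=S\setminus\{q_1,\dots,q_m\}$. The set of words that peel some points from $S$ is denoted $F(S)$.
\end{defi}

The points $q_i$ are determined by $S$ and $f$, and $F(S)$ depends only on the permutation isomorphic to $S$. Each $q_i$ leaves one list through $f_{i-1}$ and the other through $f_i$, so the lists that remain are those of $S/f$. As deletions happen only at the ends, \emph{if $S$ is a block of $\pi$, then $S/f$ is a block of $\pi$ or is empty.}

\begin{example}
Name the points of $S=352164$ by their values. The word $URULU$ peels $6,4,5,3$ and leaves the block $21$:
\begin{center}
\begin{tabular}{l|c|ccccc}
letter & & $U$ & $R$ & $U$ & $L$ & $U$\\
deleted points & & $6$ & $4,6$ & $5,4$ & $3,5$ & $3$\\ \hline
horizontal list & $352164$ & $352164$ & $3521$ & $3521$ & $21$ & $21$\\
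vertical list & $123456$ & $12345$ & $12345$ & $123$ & $123$ & $12$
\end{tabular}
\end{center}
\end{example}

\begin{rem}
Put $T_i=S\setminus\{q_1,\dots,q_{i-1}\}$. For $i\ge1$, the list on which $f_i$ is about to act consists of the points of $T_i$. Hence Definition~\ref{def:peel} amounts to three conditions:
\begin{enumerate}
\item[(P0)] $q_1$ is the first point of $T_1=S$ from the end $f_0$;
\item[(P1)] for $1\le i<m$, the first two points of $T_i$ from the end $f_i$ are $q_{i+1},q_i$, in this order;
\item[(P2)] $q_m$ is the first point of $T_m$ from the end $f_m$.
\end{enumerate}
\end{rem}

A sequence $(f^{(1)},\dots,f^{(r)})$ of words of $\M$ \emph{dismantles} $S$ if its words can be applied one after the other, starting from $S$, and leave the empty set. Running the deletions backwards from two empty lists shows that \emph{every non-empty sequence of words of $\M$ dismantles exactly one permutation.} We denote by $\sigma(w)$ the permutation dismantled by the single word $w\in\M$. Its size is $|w|-1$.

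\begin{lem}\label{lem:pins}
\begin{enumerate}
\item[(a)] A permutation that can be dismantled is a pin-permutation, and every $\sigma(w)$ is a proper pin-permutation.
\item[(b)] Every proper pin-permutation of size $N\ge3$ contains some $\sigma(w)$ of size $N-2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Order the points from the last peeled to the first. Consider a point $q_i$ peeled by one of the words $f=f_0\cdots f_m$. The points that precede it are those of $T_{i+1}$. By (P0) or (P1), $q_i$ is at the end $f_{i-1}$ of $T_i$, so it lies outside the bounding box of $T_{i+1}$. If $i=m$, then by (P2) it is at an end of both lists of $T_i$, so it is independent. If $i<m$, then by (P1) it separates its predecessor $q_{i+1}$ from $T_{i+2}$. We therefore have a pin representation. When there is only one word, the case $i=m$ concerns only the first pin, so the representation is proper.

(b) Let $q_N,\dots,q_1$ be a proper pin representation, so that $q_1$ is the last pin. Put $m=N-2$ and $T_i=\{q_i,\dots,q_N\}$. For $1\le i\le m$ the pin $q_i$ is separating, so there is an end $w_i$ from which $T_i$ begins with $q_{i+1},q_i$. Since $|T_i|\ge3$, the point $q_i$ is at neither end of that list of $T_i$.

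As $q_1$ lies outside the bounding box of $T_2$, it is at some end $w_0$ of $T_1$. For $2\le i\le m$, the point $q_i$ is at the end $w_{i-1}$ of $T_{i-1}$, hence of $T_i$. So for all $1\le i\le m$ the letters $w_{i-1}$ and $w_i$ name different lists, that is, $w=w_0\cdots w_m\in\M$. Once $q_{N-1}$ and $q_N$ are erased, (P0)--(P2) hold for $w$ and $q_1,\dots,q_m$. These $m$ points thus form a copy of $\sigma(w)$.
\end{proof}

\subsection{Pattern containment and factors}

\begin{lem}\label{lem:containment}
Let $w\in\M$. Then $\pi\le\sigma(w)$ if and only if $\pi$ is dismantled by a sequence $(f^{(1)},\dots,f^{(r)})$ such that $w\in A^\star f^{(1)}A^\star\cdots A^\star f^{(r)}A^\star$.
\end{lem}

\begin{proof}
Let $w=w_0\cdots w_m$ peel $q_1,\dots,q_m$ from $\sigma(w)$. Take a non-empty set $I$ of these points, and split its set of indices into maximal intervals $[a_1,b_1],\dots,[a_r,b_r]$, so that $b_j<a_{j+1}-1$. Perform the deletions of $w$, but watch only the points of $I$. The factor $w_{a_j-1}\cdots w_{b_j}$ then performs exactly the deletions of Definition~\ref{def:peel} on $q_{a_j},\dots,q_{b_j}$, and the letters outside these $r$ disjoint factors delete nothing. Hence these factors dismantle $I$. Taking for $I$ a copy of $\pi$ proves one implication.

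Conversely, disjoint occurrences of $f^{(1)},\dots,f^{(r)}$, in this order, can be written $w_{a_j-1}\cdots w_{b_j}$ with $a_j\le b_j<a_{j+1}-1$. They are therefore the factors obtained above from the set $I$ with intervals $[a_j,b_j]$. The same sequence dismantles both $I$ and $\pi$, so $I$ is a copy of $\pi$.
\end{proof}

\subsection{One block for each basis element}

\begin{theo}\label{thm:criterion}
Let $B$ be a finite set of permutations. The class $Av(B)$ has infinitely many proper pin-permutations if and only if one can choose a block $S_\pi$ in every $\pi\in B$ so that infinitely many words of $\M$ have no factor in $\bigcup_{\pi\in B}F(S_\pi)$.
\end{theo}

\begin{proof}
Suppose that $w\in\M$ has no factor in this union, and let $\pi\in B$. Any sequence dismantling $S_\pi$ begins with a word of $F(S_\pi)$. By Lemma~\ref{lem:containment}, $\sigma(w)$ contains no copy of $S_\pi$, and so it avoids $\pi$. Thus $\sigma(w)\in Av(B)$. By Lemma~\ref{lem:pins}(a), infinitely many such words give infinitely many proper pin-permutations in $Av(B)$.

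Conversely, suppose that $Av(B)$ has infinitely many proper pin-permutations. Let $n=\sum_{\pi\in B}|\pi|$ and fix $\ell\ge2$. By Lemma~\ref{lem:pins}(b) there is a word $w\in\M$ with $|w|\ge(n+1)\ell$ and $\sigma(w)\in Av(B)$. Cut a prefix of $w$ into $n+1$ pieces of length $\ell$. Start with $S_\pi=\pi$ for all $\pi\in B$, and examine the pieces from left to right. Whenever the current piece has a factor $f\in F(S_\pi)$ for some $\pi$, select one such pair $(\pi,f)$, replace $S_\pi$ by $S_\pi/f$, and move on to the next piece.

No $S_\pi$ ever becomes empty, since Lemma~\ref{lem:containment} would then give $\pi\le\sigma(w)$. So each $S_\pi$ remains a block of $\pi$. Every replacement removes at least one of the $n$ points, and hence some piece causes no replacement. This piece is a word of $\M$ of length $\ell$ with no factor in $\bigcup_\pi F(S_\pi)$, for the blocks current at that moment. There are finitely many choices of blocks, so one of them arises for infinitely many $\ell$.
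\end{proof}

\section{Computing the peeling words of the blocks}
\label{sec:computing}

In this section $\pi$ is a permutation for which the arrays $\pi$ and $\pi^{-1}$ have been computed. A block is given by its interval of positions and its interval of values.

\subsection{The search from one block}

We find $F(S)$ by following conditions (P0)--(P2) letter by letter. This defines a forest, in which a \emph{node of level $i$} is the situation reached when letters $f_0,\dots,f_{i-1}$ have acted and the word is to be continued. At that moment $q_i$ has left the list named by $f_{i-1}$, and is still in the other list, which consists of $T_i$. The four roots, of level $1$, correspond to the four choices of $f_0$. At a node of level $i$ we examine both ends $d$ of this other list:
\begin{itemize}
\item if $q_i$ is the first point from $d$, we output the word $f_0\cdots f_{i-1}d$;
\item if $q_i$ is the second point from $d$, we create a child with $f_i=d$, in which $q_{i+1}$ is the first point from $d$.
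\end{itemize}
By (P0)--(P2), the words that are output are exactly those of $F(S)$. Let $h(S)$ be the number of levels of the forest. Since $|T_i|=|S|-i+1$, we have $1\le h(S)\le|S|$.

\begin{lem}\label{lem:search}
Let $S$ be a block of $\pi$.
\begin{enumerate}
\item[(a)] The set $F(S)$ has total length $\bigO(h(S))$ and can be computed in time $\bigO(h(S))$.
\item[(b)] One can either find a word $f\in F(S)$, together with $S/f$, in time $\bigO(|S|-|S/f|)$, or establish that $F(S)$ is empty in time $\bigO(|S|)$.
\end{enumerate}
\end{lem}

\begin{proof}
A node has two children only if $q_i$ is second from both ends, which forces $|T_i|=3$. This concerns at most one level, so the forest is a union of at most $8$ root-to-leaf branches. A node both outputs a word and has a child only if $|T_i|=2$. So each branch has at most two nodes that output, and $F(S)$ has at most $32$ words, each of length at most $h(S)+1$.

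A node is stored as the two intervals that remain of the lists, the point $q_i$, the letter $f_{i-1}$ and a pointer to its parent. Its children are then found in constant time, and an output word is read from the pointers in time proportional to its length. This proves (a).

For (b), explore the forest level by level and stop at the first output. Each level has at most $8$ nodes, and a word output at level $m$ peels $m$ points.
\end{proof}

\subsection{Greedy peeling}

\begin{lem}\label{lem:greedy}
In time $\bigO(|\pi|)$ one can find either a sequence that dismantles $\pi$, or a block $S$ of $\pi$ such that $F(S)$ is empty.
\end{lem}

\begin{proof}
Start with $S=\pi$, and replace $S$ by $S/f$ as long as $S$ is non-empty and Lemma~\ref{lem:search}(b) finds a word $f$. The costs of the successful searches telescope to $\bigO(|\pi|)$, and at most one search fails.
\end{proof}

\subsection{The searches from all blocks}

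A permutation may have quadratically many blocks, and a single search may take linear time. The total cost is nevertheless quadratic, because a search can be traced back to its starting block. The reason is akin to \cite[Lemma 2.17]{BBR}, by which a separating pin is determined by the pins before it.

\begin{lem}\label{lem:count}
We have $\sum_S h(S)\le\frac32|\pi|^2$, where $S$ runs over the blocks of $\pi$. Consequently all the blocks and all the sets $F(S)$ can be computed in time $\bigO(|\pi|^2)$.
\end{lem}

\begin{proof}
For a block $S$, take a longest branch of its forest, with sets $S=T_1\supsetneq T_2\supsetneq\dots\supsetneq T_h$, where $h=h(S)$. Each $T_i$ is a range of $\pi$, as it is obtained from one list of $S$ by deletions at the ends. The ranges $T_1,\dots,T_{h-1}$ have at least two points each.

We claim that $S$ is the smallest block containing $T_i$, for each $i<h$. This is clear for $i=1$. For $2\le i<h$, the set $T_{i-1}$ read from the end $f_{i-1}$ begins with $q_i,q_{i-1}$ and continues with the non-empty set $T_{i+1}$. So in this list $q_{i-1}$ lies between two points of $T_i$, and every block containing $T_i$ contains $T_{i-1}$. The claim follows by induction.

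Each block $S$ is thus assigned $h(S)-1$ ranges of size at least $2$, and no range is assigned to two blocks. There are at most $2\binom{|\pi|}{2}$ such ranges and at most $\binom{|\pi|+1}{2}$ blocks. Therefore
\[
\sum_S h(S)\le 2\binom{|\pi|}{2}+\binom{|\pi|+1}{2}\le\frac32|\pi|^2 .
\]
To list the blocks in quadratic time, fix the left end of an interval of positions and move its right end, maintaining the least and greatest values. The sets $F(S)$ are then given by Lemma~\ref{lem:search}(a).
\end{proof}

\section{The algorithm and its complexity}
\label{sec:algorithm}

We can now prove the theorem of Bassino, Bouvel, Pierrot and Rossin~\cite{BBPR15}.

\begin{theo}\label{thm:main}
Let $B$ be a finite set of permutations and let $n=\sum_{\pi\in B}|\pi|$. Let $k$ be the number of pin-permutations in $B$, let $s$ be their largest size, and let $p$ be the product of their sizes (with $s=p=1$ if $k=0$). The algorithm of Figure~\ref{fig:algo} decides whether $Av(B)$ has finitely many simple permutations in time $\bigO(n\log n+p^2)$, and hence in time $\bigO(n\log n+s^{2k})$. The implied constants are absolute.
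\end{theo}

The proof follows the steps of the algorithm.

\subsection{Parallel alternations and wedge simple permutations}

Step~1 checks condition (i) of Theorem~\ref{thm:BRV}. For this, each element of $B$ is tested against a fixed list of patterns of size at most $4$, which takes time $\bigO(n\log n)$ in total by Theorem~\ref{thm:AAAH}. If (i) fails, there are infinitely many simple permutations. Otherwise it remains to decide condition (ii), that is, to test the criterion of Theorem~\ref{thm:criterion}.

\subsection{Discarding elements of the basis}

Step~2 applies Lemma~\ref{lem:greedy} to every $\pi\in B$, in total time $\bigO(n)$. Let $B'$ be the set of those $\pi$ for which a dismantling sequence is found. Every other $\pi$ has a block $S_\pi$ with $F(S_\pi)$ empty, and choosing this block forbids no factor. So the criterion holds for $B$ if and only if it holds for $B'$.

By Lemma~\ref{lem:pins}(a), the elements of $B'$ are pin-permutations. Hence $\prod_{\pi\in B'}|\pi|\le p$. If $B'$ is empty, no factor is forbidden and the answer is ``infinite''. From now on we assume that $t=|B'|\ge1$.

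\subsection{Trying all choices of blocks}

Steps~3 and~4 test the criterion for $B'$ exhaustively, so the algorithm is correct. Step~3 takes time $\bigO\bigl(\sum_{\pi\in B'}|\pi|^2\bigr)$ by Lemma~\ref{lem:count}. This is $\bigO(p^2)$, because $B'$ has at most one element of size $1$ and a sum of integers at least $2$ is at most their product.

In Step~4, a choice $(S_\pi)_{\pi\in B'}$ is tested in time $\bigO\bigl(\sum_{\pi\in B'}h(S_\pi)\bigr)$, by Lemmas~\ref{lem:test} and~\ref{lem:search}(a). Let $b(\rho)$ be the number of blocks of a permutation $\rho$. Then $b(1)=1$, and $b(\rho)\le\binom{|\rho|+1}{2}\le\frac34|\rho|^2$ when $|\rho|\ge2$. Summing over all choices and using Lemma~\ref{lem:count}, we obtain
\[
\sum_{(S_\pi)}\ \sum_{\pi\in B'}h(S_\pi)
=\sum_{\pi\in B'}\Bigl(\sum_{S\text{ block of }\pi}h(S)\Bigr)\prod_{\rho\in B'\setminus\{\pi\}}b(\rho)
\le\frac32\,t\Bigl(\frac34\Bigr)^{t-2}p^2
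\le4p^2 ,
\]
since $t(3/4)^{t-2}\le9/4$ for every integer $t\ge1$. Step~4 therefore takes time $\bigO(p^2)$. The total is $\bigO(n\log n+p^2)$, and $p\le s^k$. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Conclusion}
\label{sec:conclusion}

The automata of~\cite{BBPR15} describe all the proper pin-permutations of a class. Our algorithm does not provide this description, since the finiteness question can be settled without it. In return the proof is short, and it has three further consequences.

First, the logarithmic factor comes only from Step~1. Guillemot and Marx~\cite{GM} showed that any fixed pattern can be detected in linear time, and with their algorithm the bound becomes $\bigO(n+p^2)$. Second, no product of automata is formed. The choices of blocks are tested one at a time, so Steps~2 to~4 need only $\bigO\bigl(n+\sum_{\pi\in B'}|\pi|^2\bigr)$ space. Third, a successful choice of blocks is a certificate that can be checked in polynomial time. The problem of deciding whether $Av(B)$ has infinitely many simple permutations is therefore in NP.

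We leave open whether this problem can be solved in time polynomial in $n$ alone. By Theorem~\ref{thm:criterion}, it would be enough to find a successful choice of blocks, when one exists, in polynomial time.

\end{document}
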